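\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{A Short Proof of the JSJ Theorem for Coxeter Groups over
Virtually Abelian Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\par\addvspace{10pt}\noindent{\bf #1:}}{
$\Box$\par\addvspace{10pt}}
\newcounter{examplenum}
\newenvironment{example}{\par\addvspace{12pt}\refstepcounter{examplenum}
\noindent{\bf Example \arabic{examplenum}.}}{\par\addvspace{12pt}}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\begin{document}
\maketitle

\begin{abstract}
A JSJ-decomposition of a group is a single graph of groups that accounts
for its splittings over a given class of subgroups. Mihalik showed that a
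finitely generated Coxeter group has one over virtually abelian subgroups.
It is visual, computable, and unique up to conjugacy of vertex groups. A
vertex group that can be split further is the direct product of a virtually
abelian group with a virtually free or virtual surface group.

We give a short proof of this theorem. Add an edge to the presentation
diagram between any two generators that no virtually abelian set of
generators separates. Cutting the new graph along its virtually abelian
cliques gives the JSJ-decomposition, and each piece is either complete or
the join of a cycle with a virtually abelian set.
\end{abstract}

\section{Introduction}\label{Intro}

JSJ theory passed from 3-manifolds to groups in the work of Sela \cite{S}
and Rips-Sela \cite{RS}. It was extended to splittings over slender
subgroups by Dunwoody-Sageev \cite{DS} and Fujiwara-Papasoglu \cite{FP}, and
Guirardel-Levitt \cite{GL} recast it in terms of a universal property. For
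Coxeter groups, Mihalik-Tschantz \cite{MT} showed that arbitrary splittings
are controlled by those that can be seen in the presentation. Mihalik
\cite{M} built on this to obtain a JSJ-decomposition over virtually abelian
subgroups. Our purpose is to give a simpler proof of his theorem.

Throughout, $(W,S)$ is a Coxeter system with $S$ finite, and $m(s,t)$ is the
order of $st$. The {\it presentation diagram} $\Gamma$ has vertex set $S$,
and distinct $s,t$ are joined by an edge labeled $m(s,t)$ if this number is
finite. By a {\it decomposition} of a group we mean a finite graph of groups
decomposition with virtually abelian edge groups. A subgroup is
{\it elliptic} in it if it fixes a vertex of the Bass-Serre tree. A
{\it splitting} is a one-edge decomposition in which the whole group is not
elliptic. A decomposition is {\it visual} if its vertex and edge groups are
generated by subsets of $S$ and its edge maps are inclusions. If $G$ is a
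vertex group of a decomposition $\Psi$, a graph of groups for $G$ is
{\it compatible} with $\Psi$ if the edge groups of $\Psi$ incident to $G$
are elliptic in it.

We recall the definition of a JSJ-decomposition from \cite{M}. Write
$B\preceq A$ if $A\cap B$ has finite index in $B$. This relation is
transitive. Let $\cC=\cC(\Psi,G)$ be the set of subgroups over which $G$ has
a compatible splitting. Let $\cM=\cM(\Psi,G)$ consist of the {\it minimal}
$A\in\cC$, those for which $B\in\cC$ and $B\preceq A$ imply $A\preceq B$. A
reduced compatible decomposition of $G$ is {\it weakly $\cM$-JSJ} if its
edge groups lie in $\cM$ and all members of $\cM$ are elliptic in it. It is
{\it $\cM$-JSJ} if, in addition, splitting one of its vertex groups
compatibly over a member of $\cM$ and reducing never gives a weakly
$\cM$-JSJ decomposition.

Start with the one-vertex decomposition $\Psi_0$ of $W$. Obtain the
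{\it stage} $\Psi_{i+1}$ by substituting an $\cM(\Psi_i,G)$-JSJ
decomposition for each vertex group $G$ of $\Psi_i$ and reducing. A stage at
which all the decompositions to be substituted are trivial is a
{\it JSJ-decomposition} of $W$.

\begin{theorem}[Mihalik]\label{main}
Let $(W,S)$ be a finitely generated Coxeter system.
\begin{enumerate}
\item $W$ has a visual JSJ-decomposition, and an algorithm computes one from
$\Gamma$. Any two JSJ-decompositions of $W$ have the same vertex groups up
to conjugacy, and any two visual ones have exactly the same vertex groups.

\item Let $\Psi$ be a JSJ-decomposition of $W$, and $\Phi$ any graph of
groups for $W$ with virtually abelian edge groups. For each vertex group of
$\Psi$, the graph of groups given by its action on the Bass-Serre tree of
$\Phi$ is compatible with $\Psi$.

\item Let $\gp V$, $V\subset S$, be a vertex group of a visual
JSJ-decomposition $\Psi$. Suppose $\gp V$ has a splitting that is compatible
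with $\Psi$, and so extends to a splitting of $W$. Then $V=T\sqcup M$ and
$\gp V=\gp T\times\gp M$, where $\gp M$ is virtually abelian and one of the
following holds.
\begin{enumerate}
\item The presentation diagram of $T$ is a cycle of length at least $4$, and
$\gp T$ is virtually a closed surface group.
\item Each component of the presentation diagram of $T$ is a vertex or a
simple path. The group $\gp T$ is virtually free, and is a tree of groups
with vertex groups $\mathbb Z_2$ or finite dihedral and edge groups trivial
or $\mathbb Z_2$.
\end{enumerate}
A vertex group with no such splitting is elliptic in every $\Phi$ as in
part 2.
\end{enumerate}
\end{theorem}

The vertex groups that split in part 3 are the {\it orbifold} groups. In
\cite[Theorem 1]{M} their defining condition is abbreviated to the statement
that $W$ and $\gp V$ both split over a virtually abelian subgroup of
$\gp V$. The results proved there (sections 7 and 8) concern compatible
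splittings, and example \ref{E1} below shows that this is how the hypothesis
must be read.

The proof in \cite{M} follows visual subgroups through every stage. It uses
theorems of Kilmoyer and Deodhar on conjugates of visual subgroups, together
with a detailed study of crossing separators. We need neither, because we
construct the last stage directly. We enlarge $\Gamma$ to a graph $\Delta$
whose cliques generate exactly the visual subgroups that are elliptic in all
decompositions of $W$. Cutting $\Delta$ along virtually abelian cliques
gives a decomposition with the universal property of \cite{GL} (section
\ref{Cliques}), and part 3 comes from examining one induced cycle of
$\Delta$ (section \ref{Orbi}). Sections \ref{Min} and \ref{JSJ} serve to
show that the definition by stages is equivalent to the universal property,
a connection pointed out without proof in the introduction of \cite{M}. They
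use only general arguments about trees.

Several ingredients have earlier sources. Decomposition along clique
separators is classical \cite{Ta,L}, and Ratcliffe-Tschantz \cite{RT} apply
it to $\Gamma$ itself to obtain JSJ-decompositions over FA subgroups.
Proposition \ref{build} adapts their argument to $\Delta$. The added edges
play the role of the virtual edges of Tutte \cite{Tu}. Fioravanti
\cite[Section 3]{F} adds edges to $\Gamma$ in a similar way to describe
splittings relative to a family of subsets. Lemma \ref{commute} is a
standard observation, also made in \cite[Section 3]{M}. Lemma \ref{edge} is
the basic argument of \cite{MT}, and lemma \ref{sym} is a relative form of
\cite[Remark 3.2]{FP}. Theorem \ref{cycle} begins with an argument of Dirac
\cite{Di}, and is a labeled analogue of the structure theorems for graphs in
\cite{CCKV} and \cite{BPV}. All of these are proved below in the form we
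use.

\section{Basic Facts on Trees and Coxeter Groups}\label{Basic}

Groups act on trees without inversions. We use the following standard facts
of Bass-Serre theory (see \cite{Serre} and \cite{GL}).

\begin{itemize}
\item[(T1)] Finitely many subtrees that meet pairwise have a common vertex.
A group with an elliptic subgroup of finite index is elliptic. Hence finite
groups are elliptic, and if $B\preceq A$ and $A$ is elliptic, so is $B$.

\item[(T2)] Let a finitely generated group $G$ act on a tree $X$ with
virtually abelian edge stabilizers. A minimal invariant subtree has finitely
many orbits of edges. Collapsing all but the orbit of one edge gives a
splitting of $G$ over the stabilizer of that edge, which we say is
{\it induced} by $X$. A subgroup of $G$ is elliptic in $X$ if and only if it
is elliptic in every induced splitting.

\item[(T3)] A compatible decomposition $\Lambda$ of a vertex group $G$ can
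be substituted for that vertex. The tree of $\Lambda$ embeds
$G$-equivariantly in the tree of the result, so the same subgroups of $G$
are elliptic in both.

\item[(T4)] If the fundamental group and the edge groups of a finite graph
of groups are finitely generated, so are the vertex groups.
\end{itemize}

Being generated by involutions, $W$ does not map onto $\mathbb Z$. So every
decomposition of $W$, and by (T3) every compatible decomposition of one of
its vertex groups, is a tree of groups. We identify the underlying tree with
a subtree of the Bass-Serre tree, and the vertex and edge groups with the
corresponding stabilizers. A tree of groups is {\it reduced} if no edge
group equals an adjacent vertex group. One {\it reduces} by collapsing
offending edges one at a time, which creates no new vertex or edge groups.

\begin{itemize}
\item[(T5)] In a reduced tree of groups, each vertex group fixes just one
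vertex of the Bass-Serre tree. Hence every edge gives an induced splitting,
and the vertices correspond bijectively to the conjugacy classes of maximal
elliptic subgroups.
\end{itemize}

We also use three classical facts about Coxeter groups. The third is needed
only to make the construction effective.

\begin{itemize}
\item[(C1)] For $U\subset S$, the pair $(\gp U,U)$ is a Coxeter system and
$\gp U\cap S=U$ \cite[IV.1.8]{Bo}. Comparing presentations, if
$U=U_1\cup U_2$ and no edge of $\Gamma$ joins $U_1-U_2$ to $U_2-U_1$, then
$\gp U=\gp{U_1}\ast_{\gp{U_1\cap U_2}}\gp{U_2}$.

\item[(C2)] Abelian subgroups of $W$ are finitely generated, since $W$ acts
properly and cocompactly on a CAT(0) space (\cite[Chapter 12]{Da},
\cite[II.7.6]{BH}). So each virtually abelian subgroup contains some
$\mathbb Z^r$ with finite index. We call $r$ its {\it rank}.

\item[(C3)] A finitely generated Coxeter group is virtually abelian if and
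only if each irreducible factor is finite or affine (see \cite{MV}). The
diagrams of such factors are listed in \cite[VI.4]{Bo}.
\end{itemize}

\section{Decomposing Along Small Cliques}\label{Cliques}

A subgroup of $W$ is {\it universally elliptic} if it fixes a vertex
whenever $W$ acts on a tree with virtually abelian edge stabilizers. A
decomposition of $W$ is {\it universally elliptic} if its edge groups are.
It is a {\it GL-decomposition} if, in addition, its vertex groups are
elliptic in every universally elliptic decomposition. This is the universal
property of Guirardel-Levitt.

Call $A\subset S$ {\it small} if $\gp A$ is virtually abelian. Subsets of
small sets are small.

\begin{lemma}\label{commute}
Suppose $A$ is small, $a,b\in A$ and $m(a,b)=\infty$. Then each
$c\in A-\{a,b\}$ commutes with $a$ and $b$.
\end{lemma}

\begin{proof}
By (C1), $\gp{a,b,c}=\gp{a,c}\ast_{\gp c}\gp{b,c}$. The edge group has
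indices $m(a,c)$ and $m(b,c)$ in the factors. Unless both equal $2$, the
amalgam contains a non-abelian free group.
\end{proof}

A set $A$ {\it separates} two vertices of a graph if they lie in different
components after $A$ is deleted. Let $\Delta$ be the graph on $S$ in which
two distinct generators are adjacent when {\it no small set separates them
in $\Gamma$}. Then $\Gamma$ is a subgraph of $\Delta$. If $A$ is small, no
edge of $\Delta$ joins different components of $\Gamma-A$, so $A$ separates
the same pairs in $\Delta$ as in $\Gamma$. We write $\Delta[U]$ for the
subgraph induced on $U$. A {\it clique} is a possibly empty set of
generators that are pairwise adjacent in $\Delta$.

\begin{lemma}\label{edge}
Suppose $W$ acts on a tree $X$ with virtually abelian edge stabilizers,
$U\subset S$, and $\gp U$ is not elliptic. Then some small set fixes an edge
of $X$ and separates two elements of $U$ in $\Delta$.
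\end{lemma}

\begin{proof}
Each $s\in S$ has a nonempty fixed subtree $X_s$. By (T1) there are
$x,y\in U$ with $X_x\cap X_y=\emptyset$. Let $e$ be an edge of the shortest
path from $X_x$ to $X_y$. The set $A$ of generators fixing $e$ is small. For
$s\notin A$, the subtree $X_s$ lies on one side of $e$. If $s,t\notin A$ are
adjacent in $\Gamma$, the finite group $\gp{s,t}$ fixes a vertex, so $X_s$
and $X_t$ lie on the same side. Thus $A$ separates $x$ and $y$ in $\Gamma$,
and hence in $\Delta$.
\end{proof}

\begin{corollary}\label{clique}
For $U\subset S$, the group $\gp U$ is universally elliptic if and only if
$U$ is a clique.
\end{corollary}

\begin{proof}
A clique generates a universally elliptic group by lemma \ref{edge}. If a
small set $A$ separates $x,y\in U$, then (C1) gives
$W=\gp{S_1}\ast_{\gp A}\gp{S_2}$ with $x\in S_1-A$ and $y\in S_2-A$. In the
tree of this splitting, $x$ and $y$ fix opposite ends of an edge that
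neither fixes. So they have no common fixed vertex.
\end{proof}

Call $V\subset S$ {\it prime} if there is no small clique $Q\subset V$ with
$\Delta[V-Q]$ disconnected.

\begin{proposition}\label{build}
An algorithm computes from $\Gamma$ a reduced visual GL-decomposition of $W$
whose vertex groups are generated by prime sets.
\end{proposition}

\begin{proof}
By (C3) we can list the small sets, and so compute $\Delta$. For
$U\subset S$ we recursively build a visual tree of groups for $\gp U$. Its
edges are labeled by small cliques, its vertices by prime sets, and every
clique in $U$ lies in some vertex label.

If $U$ is prime, take a single vertex. Otherwise write $U=U_1\cup U_2$,
where $U_1,U_2$ are proper subsets, $Q=U_1\cap U_2$ is a small clique, and
no edge of $\Delta$ joins $U_1-Q$ to $U_2-Q$. The trees for $U_1$ and $U_2$
each have a vertex whose label contains $Q$. Join these vertices by an edge
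labeled $Q$. The result has fundamental group $\gp U$ by (C1). It has the
required properties because each clique in $U$ lies in $U_1$ or $U_2$.
Finally, take $U=S$ and reduce.

The edge groups are universally elliptic by corollary \ref{clique}. Suppose
a vertex group $\gp V$ is not elliptic in some universally elliptic
decomposition. Lemma \ref{edge} gives a small set $A$ that separates two
elements of $V$ and lies in a universally elliptic group. By corollary
\ref{clique}, $A$ is a clique. Then the small clique $A\cap V$ disconnects
$\Delta[V]$, although $V$ is prime.
\end{proof}

\section{Minimal Splitting Subgroups}\label{Min}

In this section $\Psi$ is a universally elliptic decomposition of $W$, $G$
is a vertex group of $\Psi$, $\cC=\cC(\Psi,G)$ and $\cM=\cM(\Psi,G)$. Both
families are closed under conjugation in $G$, and $G$ is finitely generated
by (C2) and (T4). We make three observations.

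\begin{itemize}
\item[(M1)] If $W$ acts on a tree with virtually abelian edge stabilizers,
the edge groups of $\Psi$ are elliptic, so the induced splittings of $G$ are
compatible. By (T2) and (T3), a subgroup of $G$ is therefore universally
elliptic if and only if it is elliptic in every compatible splitting of $G$.

\item[(M2)] For each $A\in\cC$ there is $B\in\cM$ with $B\preceq A$. Indeed,
take $B$ of least rank among the members of $\cC$ with $B\preceq A$.

\item[(M3)] A member of $\cC$ that is contained in a member of $\cM$ lies in
$\cM$, by transitivity of $\preceq$.
\end{itemize}

\begin{lemma}\label{sym}
Suppose $X$ and $Y$ are the trees of compatible splittings of $G$ over $A$
and $B$ respectively. If $B\in\cM$ and $A$ is elliptic in $Y$, then $B$ is
elliptic in $X$.
\end{lemma}

\begin{proof}
It is enough to find $C\in\cC$ that is elliptic in $X$ and fixes an edge of
$Y$. After conjugating we then have $C\subset B$, so $B\preceq C$ by
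minimality, and $B$ is elliptic in $X$ by (T1).

Let $G=G_1\ast_AG_2$ be the splitting with tree $X$. If $G_1$ and $G_2$ are
both elliptic in $Y$, they fix different vertices. Then $A$ fixes the path
between them, and we take $C=A$.

Otherwise, say $G_1$ is not elliptic in $Y$. It is finitely generated by
(T4), so $Y$ induces a splitting of $G_1$ over a subgroup $C$ that fixes an
edge of $Y$. As $C\subset G_1$, it is elliptic in $X$. Since $A$ is elliptic
in $Y$, this splitting can be substituted for $G_1$ in $G_1\ast_AG_2$. The
edge groups of $\Psi$ incident to $G$ are elliptic in both $X$ and $Y$,
hence in the resulting decomposition. Collapsing the edge with group $A$ now
gives a compatible splitting of $G$ over $C$, so $C\in\cC$.
\end{proof}

\begin{proposition}\label{weak}
Suppose $\Lambda$ is a reduced compatible decomposition of $G$ with edge
groups in $\cM$. Then $\Lambda$ is weakly $\cM$-JSJ if and only if its edge
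groups are universally elliptic.
\end{proposition}

\begin{proof}
By (T2) and (T5) we may treat the edges of $\Lambda$ one at a time. So
assume $\Lambda$ is a splitting over $A\in\cM$, with tree $X$. If $A$ is
universally elliptic, then each $B\in\cM$ is elliptic in $X$ by (M1) and
lemma \ref{sym}.

Conversely, suppose all members of $\cM$ are elliptic in $X$. Let $Y$ be the
tree of a compatible splitting over some $B\in\cC$. By (M1) we must show
that $A$ is elliptic in $Y$. If $B$ is elliptic in $X$, this is lemma
\ref{sym} with the two splittings exchanged.

If not, choose $C\in\cM$ with $C\preceq B$, and an abelian subgroup $B_0$ of
finite index in $B$. The fixed subtree of $C\cap B_0$ in $X$ is nonempty and
$B_0$-invariant. It is not a single vertex, since $B_0$ is not elliptic.
Thus $C\cap B_0$, which has finite index in $C$, lies in an edge stabilizer
$A'$ of $X$. So $C\preceq A'$, and minimality of $A'$ gives
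$A'\preceq C\preceq B$. Hence $A'$ and its conjugate $A$ are elliptic in
$Y$.
\end{proof}

\section{JSJ-Decompositions}\label{JSJ}

\begin{theorem}\label{same}
A reduced decomposition of $W$ is a JSJ-decomposition if and only if it is a
GL-decomposition.
\end{theorem}

\begin{proof}
Let $\Psi_n$ be a JSJ-decomposition. By proposition \ref{weak} and
induction, every stage is universally elliptic. Suppose a vertex group $G$
of $\Psi_n$ is not elliptic in some universally elliptic decomposition of
$W$. The tree of that decomposition induces a compatible splitting of $G$
over a universally elliptic group. By (M2) and (T1), $G$ also has a
compatible splitting over a universally elliptic member of $\cM(\Psi_n,G)$.
This splitting is weakly $\cM$-JSJ by proposition \ref{weak}. So the trivial
decomposition of $G$ is not $\cM$-JSJ, a contradiction.

Conversely, let $\Psi$ be a reduced GL-decomposition. We show that all the
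stages can be obtained from $\Psi$ by collapsing edges. Note that such
collapses are reduced and universally elliptic. Suppose $\Psi_i$ is one, and
let $G$ be a vertex group of $\Psi_i$. The subtree $\Psi_G$ of $\Psi$ that
was collapsed to this vertex is a reduced decomposition of $G$, compatible
with $\Psi_i$. So its edge groups lie in $\cC(\Psi_i,G)$. Collapse those
edges of $\Psi_G$ whose groups are not in $\cM=\cM(\Psi_i,G)$. The result
$\Lambda$ is weakly $\cM$-JSJ by proposition \ref{weak}.

To see that $\Lambda$ is $\cM$-JSJ, it suffices to show that its vertex
groups are elliptic in every weakly $\cM$-JSJ decomposition $\Lambda'$ of
$G$. By proposition \ref{weak}, substituting $\Lambda'$ into $\Psi_i$ gives
a universally elliptic decomposition of $W$. By the GL property and (T3), we
can therefore assign to each vertex of $\Psi_G$ a vertex of the tree of
$\Lambda'$ fixed by its group. If the ends of an edge of $\Psi_G$ are
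assigned different vertices, its group fixes an edge of that tree, and so
lies in $\cM$ by (M3). Hence the assignment is constant on each subtree
collapsed to form $\Lambda$, as required.

Thus $\Psi_{i+1}$ can be taken to be a collapse of $\Psi$ that retains the
edges of $\Psi_i$. As $\Psi$ is finite, the stages stop at a
JSJ-decomposition $\Psi_n$. By the first paragraph, the vertex groups of
$\Psi_n$ are elliptic in $\Psi$. By (T5), none of them contains the groups
of two different vertices of $\Psi$. So $\Psi_n=\Psi$.
\end{proof}

\begin{proof}[Proof of parts 1 and 2 of theorem \ref{main}]
Proposition \ref{build} and theorem \ref{same} give existence and the
algorithm. Two GL-decompositions have the same elliptic subgroups by
definition. If they are reduced, (T5) matches their vertices so that
corresponding groups are conjugate.

Suppose $\Psi$ and $\Psi'$ are visual JSJ-decompositions and $\gp V$ is a
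vertex group of $\Psi'$. In the Bass-Serre tree of $\Psi$, the fixed
subtrees of the elements of $V$ meet one another. Each also meets the
underlying tree of $\Psi$, since by (C1) every generator lies in a vertex
group of $\Psi$. By (T1), $\gp V$ lies in a vertex group of $\Psi$. It
equals that group because it is a maximal elliptic subgroup.

Part 2 says that the edge groups of $\Psi$ fix vertices of the tree of
$\Phi$. This holds because they are universally elliptic.
\end{proof}

\section{Orbifold Groups}\label{Orbi}

\begin{theorem}\label{cycle}
Suppose $V\subset S$ is prime and is not a clique. Then $V=T\sqcup M$, where
$\Delta[T]$ is a cycle of length at least $4$, $M$ is small, and every
element of $M$ commutes with every element of $T$.
\end{theorem}

\begin{proof}
We work in the graph $\Delta[V]$. Distinct commuting generators are
adjacent. The definition of $\Delta$ and lemma \ref{commute} give:
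\begin{itemize}
\item[(a)] Any two non-adjacent vertices are separated by a small subset of
$V$.
\item[(b)] If a small set contains two non-adjacent vertices, its other
elements commute with both of them.
\end{itemize}

By (a), some small set $A\subset V$ disconnects the graph. Choose $A$
minimal under inclusion. Since $V$ is prime, $A$ contains non-adjacent
vertices $a$ and $a'$. Each has a neighbor in every component of
$\Delta[V-A]$, or it could be omitted from $A$. Choose two components, and
for each a shortest path from $a$ to $a'$ with interior in that component.
The two paths form an induced cycle of length at least $4$. Let $T$ be its
vertex set, and let $M$ be the set of elements of $V-T$ that commute with
all of $T$. A set that separates two vertices of $T$ must contain $M$, so
$M$ is small by (a). We first show:

\medskip
\noindent $(\ast)$ {\it If a small set $B\subset V$ contains non-adjacent
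vertices $t,t'\in T$, then $B\subset T\cup M$.}
\medskip

Let $z\in B-T$. By (b), $z$ commutes with $t$ and $t'$. Suppose it does not
commute with some $c\in T$. Walk around the cycle from $c$ in each
direction, stopping at the first vertices $x$ and $y$ that commute with $z$.
No interior vertex of the arc traversed commutes with $z$. The other arc
from $x$ to $y$ therefore contains $t$ and $t'$, so $x$ and $y$ are distinct
and non-adjacent. A small set separating them contains $z$, an interior
vertex $p$ of the first arc, and an interior vertex $q$ of the second. As
the cycle is induced, $p$ and $q$ are non-adjacent. By (b), $z$ commutes
with $p$. This contradiction proves $(\ast)$.

Now suppose $V\ne T\cup M$. Let $K$ be a component of $\Delta[V-(T\cup M)]$,
and let $N$ be the set of vertices of $T\cup M$ with a neighbor in $K$.
Suppose $x,y\in N$ are non-adjacent, and let $B\subset V$ be a small set
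separating them. Either $x,y\in T$, and $B$ meets the interiors of both arcs
between them, or $x,y\in M$, and $B$ contains $T$. In both cases $(\ast)$
shows that $B$ misses $K$. But then a path from $x$ to $y$ through $K$
avoids $B$, which is impossible.

So $N$ is a clique. It follows that $N\cap T$ has at most two elements, so
$\gp N\subset\gp{N\cap T}\times\gp M$ is virtually abelian. The small clique
$N$ separates $K$ from the nonempty set $T-N$, although $V$ is prime. Hence
$V=T\cup M$.
\end{proof}

\begin{proof}[Proof of part 3 of theorem \ref{main}]
By (M1), $\gp V$ has no compatible splitting exactly when it is universally
elliptic. This gives the last assertion. If $\gp V$ does have a compatible
splitting, then $V$ is not a clique by corollary \ref{clique}. It is prime
by part 1 and proposition \ref{build}. Take $T$ and $M$ from theorem
\ref{cycle}. Then $\gp V=\gp T\times\gp M$ by (C1), and the presentation
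diagram of $T$ is obtained from the cycle $\Delta[T]$ by deleting the edges
that are not in $\Gamma$.

Suppose no edge is deleted, and let $m_1,\ldots,m_n$ be the labels in cyclic
order. Since $n\geq4$, we have $\sum\pi/m_i\leq(n-2)\pi$, with equality only
if $n=4$ and all $m_i=2$. So there is a compact convex polygon with angles
$\pi/m_i$. It is a Euclidean square in the case of equality, and is
hyperbolic otherwise \cite[Theorem 7.16.2]{Be}. The reflections in its sides
generate a discrete cocompact group isomorphic to $\gp T$
\cite[Section 7.1]{Ra}. By Selberg's lemma this group has a torsion-free
subgroup of finite index, which is a closed surface group.

If some edge is deleted, each component of the diagram is a vertex or a
simple path, and $\gp T$ is the free product of the groups they generate. A
vertex generates $\mathbb Z_2$, and a path $t_1,\ldots,t_k$ generates
$$\gp{t_1,t_2}\ast_{\gp{t_2}}\gp{t_2,t_3}\ast_{\gp{t_3}}\cdots
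\ast_{\gp{t_{k-1}}}\gp{t_{k-1},t_k}.$$
This gives the required tree of groups. The fundamental group of a finite
graph of finite groups is virtually free \cite[II.2.6]{Serre}.
\end{proof}

In part 3 it would not be enough for $W$ and $\gp V$ to have unrelated
splittings over the same subgroup.

\begin{example}\label{E1}
Let $\Gamma$ consist of a triangle $a_1a_2a_3$, three paths $a_ib_ic$
($i=1,2,3$) and an isolated vertex $d$, with every edge labeled $4$. No two
generators commute and the triangle group is not virtually abelian. So by
lemma \ref{commute}, the small sets are those with at most two elements.
Three internally disjoint paths join $c$ to each $a_i$, and $\Delta$ is
$\Gamma$ with the three edges $a_ic$ added. The vertex groups of the
JSJ-decomposition are generated by $\{d\}$, the sets $\{a_i,b_i,c\}$, and
$V=\{a_1,a_2,a_3,c\}$.

Both $W$ and $\gp V=\gp{a_1,a_2,a_3}\ast\gp c$ split over the trivial group.
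Yet $V$ does not have the form in part 3: it has no commuting pair, it is
not small, and its diagram contains a triangle. The free splitting of
$\gp V$ is not compatible, because the edge groups $\gp{a_i,c}$ are not
elliptic in it.
\end{example}

\end{document}
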